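\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newenvironment{claim}[1]{\begin{itemize}\item\textbf{#1.}\itshape}{\end{itemize}}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.}}{\hfill$\square$\par\medskip}

\title{Stochastic-Beta-Relaxation as the Borel Sum\\ of the Loop Expansion at the Glass Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamical Landau theory of the glass crossover and Stochastic-Beta-Relaxation (SBR) are known to have the same loop expansion. Agreement at all orders leaves exponentially small terms undetermined, and these are the terms that remove the Mode-Coupling singularity. We prove that at every finite time the expansion is Borel summable and that its Borel sum is exactly SBR. The result holds above, at and below the ideal transition, for every exponent parameter $1/2\le\lambda<1$. It covers the finite-size corrections of mean-field Spin-Glasses, where we obtain the Borel transform in closed form, and the lattice theory in any dimension, including the thermodynamic limit. SBR is therefore the only resummation in the Nevanlinna--Sokal class, and the contribution of the rare liquid regions is fixed by the perturbative coefficients of the glass. The corresponding static series is not Borel summable.
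\end{abstract}

\section{Introduction}

Mode-Coupling-Theory (MCT) and mean-field discontinuous Spin-Glass (SG) models predict a sharp dynamical arrest where supercooled liquids show only a crossover \cite{Gotze}. Near the predicted transition the correlator spends a long time close to a plateau. Its deviation from the plateau in this $\beta$ regime is described by a single function $G(t)$.

Stochastic-Beta-Relaxation (SBR), introduced by Rizzo \cite{R13,R14}, computes $G(t)$ from the critical equation of MCT with a gradient term and a random separation parameter:
\begin{equation}
\sigma_x=-\alpha\nabla^2g_x(t)-\lambda g_x^2(t)+\frac{d}{dt}\int_0^tg_x(t-s)g_x(s)\,ds .
\label{sbr}
\end{equation}
We regularize the theory at short distances by placing $x$ on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with the nearest-neighbour Laplacian and $\alpha\ge0$. The $\sigma_x$ are independent Gaussian variables with mean $\sigma$ and variance $\Delta$, and the ideal glass corresponds to $\sigma>0$. The exponent parameter lies in the usual MCT range $1/2\le\lambda<1$. At small times
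\begin{equation}
g_x(t)=t^{-a}+O(t^a),\qquad \lambda=\frac{\Gamma^2(1-a)}{\Gamma(1-2a)},\qquad 0<a<\tfrac12 .
\end{equation}
The SBR correlator is the disorder average $G=[g_0(t)]$ at the origin. Expanding around the MCT solution and using Wick's theorem gives the loop expansion
\begin{equation}
G\sim\sum_{n\ge0}G_n\Delta^n,\qquad
G_n=\frac{1}{2^nn!}\Big(\sum_x\frac{\partial^2}{\partial\sigma_x^2}\Big)^n g_0(t)\Big|_{\sigma_x\equiv\sigma}.
\label{loop}
\end{equation}

The theoretical basis of SBR is the following result of Rizzo, announced in \cite{R14}, explained in \cite{R15} and derived in \cite{R16}. \emph{At every order, the most divergent loop corrections of the dynamical Landau theory, called the glassy critical theory (GCT), are those of SBR.} It extends a static result of Franz, Parisi, Ricci-Tersenghi and Rizzo \cite{FPRR}. Recently Laudicina, Janssen and Szamel reached the same equation from the dominant diagrams of a microscopic theory of Brownian particles \cite{LJS}. Its predictions have been worked out numerically \cite{RV} and compared with simulations \cite{LPJVR}.

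These derivations match two series term by term and then adopt SBR as the sum. The second step needs justification, because adding $e^{-c/\Delta}$ to a function does not change its expansion. In the glassy region the probability of a liquid domain is of exactly this order, and these domains are the reason why SBR has no arrest. Indeed they were described in \cite{R13} as invisible to the loop expansion. Nor can summability be taken for granted, since it can fail for quenched averages even in zero dimensions \cite{Bray}.

In this paper we prove that the series (\ref{loop}) determines SBR through Borel summation, with no freedom left in the exponentially small terms. We first discuss finite-size corrections in mean-field models and then state the result in finite dimension. The proof follows in three steps: convexity of the solutions in time, analyticity in a complex tube of uniform width, and a bound on complex disorder averages that is uniform in the volume. Finally we return to the GCT and to supercooled liquids. The proofs concern equation (\ref{sbr}) alone. The results of \cite{R16,LJS} are used only to identify (\ref{loop}) with the expansions of those theories.

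\section{Borel Summation and Stochastic-Beta-Relaxation}

\subsection{Finite-Size Corrections}

For a mean-field SG of $N$ spins the lattice reduces to one site and $\Delta\propto1/N$. Equation (\ref{sbr}) is then the MCT equation, with solution $g(\sigma,t)=|\sigma|^{1/2}g_0^\pm(t|\sigma|^{1/2a})$. The coefficients are
\[
G_n=\frac{\partial_\sigma^{2n}g(\sigma,t)}{2^nn!}=|\sigma|^{1/2-2n}g_n^\pm(t|\sigma|^{1/2a}),
\]
where, up to normalization, the $g_n^\pm$ are the finite-size scaling functions of \cite{R15}. The Borel transform of the series is
\[
\cB(\xi)=\sum_{n\ge0}\frac{G_n}{n!}\,\xi^n .
\]

In the static problem $g$ is replaced by a multiple of $\sqrt\sigma$. The series $\cB$ then has radius of convergence $\sigma^2/2$, and its coefficients are negative for $n\ge1$. By Pringsheim's theorem it is singular at $\xi=\sigma^2/2$, so the static expansion is not Borel summable. At any finite time this obstruction is absent.

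\begin{claim}{Theorem 1}
There are $\delta,C>0$, depending only on $\lambda$, such that for every $t>0$ the function $g(\sigma,t)$ is holomorphic in the strip $|\im\sigma|<\delta t^{-2a}$ and is bounded there by $Ct^{-a}(1+|\sigma|t^{2a})^p$, where $p=1+2/a$. For every real $\sigma$,
\begin{gather}
|G_n|\le Ct^{-a}(1+|\sigma|t^{2a})^p\,(Ct^{4a})^n\,n!\,,\label{mfbound}\\
\cB(\xi)=\frac1\pi\int_0^\pi g\big(\sigma+\sqrt{2\xi}\cos\varphi,\,t\big)\,d\varphi .\label{mfborel}
\end{gather}
Thus $\cB$ is holomorphic in the parabola $|\im\sqrt{2\xi}|<\delta t^{-2a}$, and for every $\Delta>0$
\begin{equation}
G=\frac1\Delta\int_0^\infty e^{-\xi/\Delta}\,\cB(\xi)\,d\xi .
\label{laplace}
\end{equation}
\end{claim}

\begin{pf}
The first assertion is the one-site case of Proposition 1 below, together with the scaling $g(\sigma,t)=t^{-a}g(\sigma t^{2a},1)$. Cauchy's inequality gives (\ref{mfbound}). The average of $\cos^{2n}\varphi$ is $(2n)!/(4^nn!^2)$, so a Taylor expansion gives (\ref{mfborel}). Finally, if $\xi$ is exponential with mean $\Delta$ and $\varphi$ is independent and uniform, then $\sqrt{2\xi}\cos\varphi$ is Gaussian with variance $\Delta$. This is (\ref{laplace}).
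\end{pf}

The step from analyticity in a strip to Borel summability is the known criterion for the heat equation \cite{LMS}. The work lies in establishing the strip.

Formula (\ref{mfborel}) shows where the liquid enters. For $\sigma>0$ the coefficients involve only the glassy function $g_0^+$, and so does $\cB(\xi)$ for $0<\xi<\sigma^2/2$. The transform continues analytically through $\sigma^2/2$, and beyond that point it contains the liquid function $g_0^-$. The bound (\ref{mfbound}) also shows that the expansion is controlled by $t^{4a}/N$, even at $\sigma=0$.

\subsection{Finite-Dimensional Systems}

In infinite volume there is no formula like (\ref{mfborel}). Arbitrarily large fluctuations of $\sigma_x$ occur with probability one, and the total variation of a Gaussian measure with complex variance grows exponentially with the volume. Summability nevertheless survives. We write $G^L$ and $G^L_n$ for the quantities on the lattice of side $L\ge3$.

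\begin{claim}{Theorem 2}
Fix $d\ge1$, $1/2\le\lambda<1$, $\alpha\ge0$ and $t>0$.
\begin{enumerate}
\item[(i)] The limit $G=\lim_{L\to\infty}G^L$ exists and is a real-analytic function of $(\sigma,\Delta)\in\mathbb R\times(0,\infty)$. The limits $G_n=\lim_{L\to\infty} G_n^L$ also exist.
\item[(ii)] For every real $\sigma$ there are $R,C>0$ such that $G$ is holomorphic in the disc $\re(1/\Delta)>1/R$ and satisfies there, for all $n\ge0$,
\begin{equation}
\Big|G-\sum_{j<n}G_j\Delta^j\Big|\le C^{n+1}\,n!\,|\Delta|^n .
\label{sokal}
\end{equation}
The same holds for every $G^L$, with the same constants.
\end{enumerate}
\end{claim}

We recall the Nevanlinna--Sokal theorem \cite{Sokal}. If a function is holomorphic in such a disc and obeys (\ref{sokal}), then its Borel transform converges near the origin, continues analytically along the positive axis, and reproduces the function in the disc through (\ref{laplace}). Together with part (i) this gives:

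\begin{claim}{Corollary}
At every finite time and for every $\sigma$, the infinite-volume loop expansion is Borel summable. Its Borel sum equals the SBR correlator for $0<\Delta<R$, and the analytic continuation of the sum along the real axis equals the SBR correlator for all $\Delta>0$. No other analytic function on $\Delta>0$ has property (ii) with the same coefficients.
\end{claim}

\subsection{Real Fields: Time-Scale Invariance and Convexity}

In this subsection and the next there is no disorder average. We consider any finite graph of degree at most $2d$, with arbitrary real fields $\sigma_x$ and symmetric couplings $0\le\alpha_{xy}\le\alpha$ on its bonds. The graph distance is $|x-y|$. Constants $C$ may change from line to line. Unless indicated they depend only on $\lambda,d,\alpha$, and not on the graph or the fields. We drop the site index when possible and set
\begin{gather*}
h(t)=t^{-a},\qquad D=t\partial_t,\qquad Q(f,k)=\frac{d}{dt}(f*k)-\lambda fk,\\
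(Af)_x=\sum_y\alpha_{xy}(f_y-f_x),\qquad \kappa_x=\sum_y\alpha_{xy}\le 2d\alpha,
\end{gather*}
where $*$ is convolution in time. Then $Q(h,h)=0$, and the equation is
\begin{equation}
Q(g,g)=\sigma+Ag .
\label{eq}
\end{equation}

The form $Q$ is invariant under dilations of time. Hence $r^ag(rt)$ solves (\ref{eq}) with parameters $(r^{2a}\sigma_x,r^a\alpha_{xy})$, and it suffices to prove the theorems at $t=1$. We define
\[
u=-\dot g,\qquad U=tu,\qquad \cL f=2Q(g,f)-Af .
\]
The invariance also makes $D$ a derivation of $Q$, so that
\begin{equation}
\cL U=0,\qquad \cL Df=D\cL f+2Q(U,f).
\label{zero}
\end{equation}

Let $f,k$ be $C^1$ for $t>0$, with $f,k,Df,Dk=O(h)$ at small times. Splitting the convolution at $t/2$ and integrating by parts gives
\begin{equation}
Q(k,f)(t)=(1-\lambda)k(t)f(t)-\int_0^t\big(f(t)-f(t-s)\big)\dot k(s)\,ds .
\label{march}
\end{equation}
In particular, if $f\ge0$ at all sites up to time $t$ and $f_x(t)=0$, then
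\begin{equation}
(\cL f)_x(t)\le-2\int_0^tf_x(t-s)\,u_x(s)\,ds .
\label{touch}
\end{equation}

Let $X_\gamma$ be the Banach space of $C^1$ functions on $(0,1]$, with one component per site and norm $\max_x\sup_t t^{-\gamma}(|w_x|+|Dw_x|)$. By a solution on $(0,1]$ we mean one with $g-h\in X_a$, and other intervals are treated by scaling. We call $w$ \emph{regular} if $D^jw\in X_a$ for all $j\ge0$.

\begin{claim}{Lemma 1}
Equation (\ref{eq}) has a unique solution for all $t>0$. It is strictly decreasing and convex in $t$. On $(0,1]$ it is holomorphic in the parameters near each real point, and $g-h$ and its derivatives with respect to the parameters are regular.
\end{claim}

\begin{pf}
\emph{Local theory.} The inverse of $w\mapsto\frac{d}{dt}(h*w)$ is $Jf=\pi^{-1}\sin(\pi a)\,t^{a-1}*f$. It is positive, obeys $DJ=J(D+a)$, and satisfies
\[
Jt^{\gamma-a}=j(\gamma)t^\gamma,\qquad j(\gamma)=\frac{\Gamma(1+\gamma-a)}{\Gamma(1-a)\Gamma(1+\gamma)} .
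\]
The function $j$ decreases from $j(0)=1$ to zero. The map $w\mapsto\lambda J(hw)$ therefore has norm at most $\lambda<1$ on $X_\gamma$. For $\gamma\ge a$ it follows that $2Q(h,\cdot)$ has an inverse $\mathcal K:X_{\gamma-a}\to X_\gamma$ of norm at most $Cj(\gamma)$. With $w=g-h$, the equation becomes
\[
w=\mathcal K\big(\sigma+Aw-Q(w,w)\big).
\]
For $v\in X_a$ and $w\in X_\gamma$ we have
\begin{equation}
Q(v,w)=\dot v*w-\lambda vw,\qquad DQ(v,w)=\dot v*Dw+\dot w*Dv-\lambda D(vw).
\label{bil}
\end{equation}
Thus $Q:X_a\times X_\gamma\to X_{a+\gamma}$ is bounded uniformly in $\gamma\ge a$.

For fixed $v\in X_a$, the map $w\mapsto\mathcal K(Aw-Q(v,w))$ sends $X_\gamma$ to $X_{\gamma+a}$ with a norm that vanishes as $\gamma\to\infty$. Its spectral radius on $X_a$ is therefore zero. Applied to the difference of two solutions this gives uniqueness. It also allows the use of the implicit function theorem. The complex parameters that admit a solution on $(0,1]$ thus form an open set containing zero, on which $w$ is holomorphic. By scaling, $D$ acts on $w$ as $-a+2a\sum\sigma_x\partial_{\sigma_x}+a\sum\alpha_{xy}\partial_{\alpha_{xy}}$, which proves regularity. Scaling also gives a solution on a maximal interval $(0,T)$ for any real parameters.

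\emph{Monotonicity.} At small times $U\simeq ah>0$. At a first zero of $U$, (\ref{touch}) would give $\cL U<0$, against (\ref{zero}). Hence $u>0$.

\emph{Convexity.} The function $Z=U-DU=-t^2\dot u$ is positive at small times and satisfies $\cL Z=-2Q(U,U)$. Suppose it has a first zero, and rescale so that this occurs at $t=1$. At that site (\ref{touch}) gives
\begin{equation}
Q(U,U)(1)\ge\int_0^1Z(r)u(1-r)\,dr .
\label{contra}
\end{equation}
The integral is finite because $Z(1)=0$. On the other hand, at $t=1$,
\[
Q(U,U)=3\,U*U-2\,Z*U-\lambda u(1)^2 .
\]
Since $\lambda\ge\frac12=3\int_0^1s(1-s)ds$, the symmetry $s\leftrightarrow1-s$ yields
\[
3\,U*U-\lambda u(1)^2\le3\int_0^1s(1-s)\big(u(s)-u(1)\big)\big(u(1-s)+u(1)\big)ds .
\]
Insert $u(s)-u(1)=\int_s^1Z(r)r^{-2}dr$, and note that $u(1-s)+u(1)<2u(1-r)$ for $s<r$. As $6\int_0^rs(1-s)ds=r^2(3-2r)$, the right side is strictly less than $\int_0^1(3-2r)Z(r)u(1-r)dr$. Subtracting $2\,Z*U=\int_0^1(2-2r)Z(r)u(1-r)dr$ contradicts (\ref{contra}).

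\emph{Global existence.} If $T$ were finite, the positive decreasing function $u$ would have a limit at $T$. The solution would then exist on $(0,T]$, and openness would extend it further.
\end{pf}

The positive zero mode $U$ gives a \emph{maximum principle}: if $\cL f\ge0$ on $(0,1]$ and $f=o(h)$ at small times, then $f\ge0$. Otherwise $f/U$ has a negative minimum $-\epsilon$, and (\ref{touch}) applied to $f+\epsilon U$ gives $\cL f<0$ there.

We also have a \emph{comparison principle}. Suppose that $f,k$ are strictly decreasing in time, that $f>k$ at small times, and that $Q(f,f)-Af\ge Q(k,k)-Ak$. Then $f>k$ throughout, because at a first zero of $v=f-k$ equation (\ref{march}) gives $Q(f+k,v)-Av<0$. The same argument works on one site with $A$ replaced by $-\kappa_x$.

The next lemma bounds the influence of a large field on distant sites. Put
\[
M_x=1+|\re\sigma_x|,\qquad m_x=\max_y2^{-|x-y|}M_y,\qquad p=1+2/a .
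\]

\begin{claim}{Lemma 2}
The following hold on $0<t\le1$.
\begin{enumerate}
\item[(i)] $|g_x-h|\le Cm_x^p$.
\item[(ii)] If $Q(g_x,g_x)+\kappa_xg_x\ge-M$ on $(0,1]$, then $g_x\ge h-C_M$.
\item[(iii)] If $|g_x-h|\le M$ on $(0,1]$, then $|U_x-ah|\le C_M\,t^{-a/2}$.
\end{enumerate}
\end{claim}

\begin{pf}
Let $\ell=1+9t^2$. By (\ref{march}), $Q(h,\ell)\ge(1-\lambda)h\ell$. Since $Q(t^2,t^2)=(\frac16-\lambda)t^4$,
\[
Q(h-\ell,h-\ell)\le(1-\lambda)(2\ell-1-2h\ell)-27t^4 .
\]
This is at most $-(1-\lambda)h$ for $t\le1$ and at most $-17t^4$ for $t\ge1$. It is therefore at most $-c_0(h+\ell^2)$ for some $c_0>0$. By scaling, $\ell_q=q(1+9q^{2/a}t^2)$ satisfies
\begin{equation}
Q(h-\ell_q,h-\ell_q)\le-c_0(qh+\ell_q^2).
\label{barrier}
\end{equation}
Taking $q$ large and using the one-site comparison proves (ii).

For (i), take $q_x=Km_x$ with $K$ a large constant. On neighbouring sites $q_y\le2q_x$ and $\ell_{q_y}\le2^p\ell_{q_x}$. Hence $(1-\lambda)q^2\ge\sigma+Aq$ and $-c_0\ell_q^2\le\sigma-A\ell_q$. Since $Q(h+q,h+q)\ge(1-\lambda)q^2$, comparison gives $h-\ell_q\le g\le h+q$.

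For (iii), convexity places $u(t)$ between the difference quotients of $-g$ on $[t,t+\theta t]$ and on $[t-\theta t,t]$. For $t,\theta\le\frac12$ this gives $|U-ah|\le C\theta h+2M/\theta$, and we choose $\theta=t^{a/2}/2$. For $t\ge\frac12$ we use $0<u(t)\le u(\frac12)$.
\end{pf}

\subsection{Complex Fields: A Tube of Uniform Width}

Lemma 1 gives analyticity in a neighbourhood that could shrink as the fields or the volume grow. We now show that it does not.

\begin{claim}{Proposition 1}
For every $M_0\ge1$ there is $\delta\in(0,1]$, depending only on $M_0,\lambda,d,\alpha$, with the following property. Let $\cE$ be any set of bonds, possibly empty, and fix the couplings outside $\cE$. Consider the real parameters for which $m_x\le M_0$ at all endpoints of bonds in $\cE$. As a function of all the fields and of the couplings in $\cE$, each $g_x(1)$ is holomorphic in the union of the polydiscs of radius $\delta$ centred at these points. In each polydisc $|g_x(1)|\le Cm_x^p$, with $m_x$ evaluated at the centre.
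\end{claim}

To prove this we need a weight that follows the size of the real solution. Let $\phi$ be the unique minimizer, over $\phi_x\ge0$, of
\[
\sum_x\Big(\frac{1-\lambda}{3}\phi_x^3-\sigma_x\phi_x\Big)+\frac12\sum_{\langle xy\rangle}\alpha_{xy}(\phi_x-\phi_y)^2 .
\]
It satisfies
\[
\chi:=(1-\lambda)\phi^2-\sigma-A\phi\ge0,\qquad \chi_x\phi_x=0 .
\]
Comparison with $h+\phi+\epsilon$, followed by $\epsilon\to0$, gives $g\le h+\phi$. Also $\phi\le q$, with $q$ as in the proof of Lemma 2(i), because at a positive maximum of $\phi-q$ we would have $0<(1-\lambda)(\phi^2-q^2)\le A(\phi-q)\le0$. We define
\[
k=\phi-g\ge-h,\qquad V=h+\max(k,0).
\]
The function $k$ increases with time, and convexity gives $U(t)\le2(k(t)-k(t/2))$. Therefore, for $s\le t\le1$,
\begin{equation}
V(s)\le(t/s)^aV(t),\qquad U\le4V,\qquad 1\le h\le V_x\le h+Cm_x^p .
\label{V}
\end{equation}

Two quadratic quantities will appear:
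\[
P=\frac{U*U}{t},\qquad I=(1-\lambda)g^2-Q(g,g)=\iint_{r,s\le t<r+s}u(r)u(s)\,dr\,ds ,
\]
where the last equality is (\ref{march}). They satisfy
\begin{equation}
U^2/6\le P\le CV^2,\qquad I\le6P .
\label{PI}
\end{equation}
The bounds on $P$ follow from the monotonicity of $u$ and from (\ref{V}). In $I$, the region where one variable is below $t/2$ contributes at most $2\int_0^{t/2}su(s)u(t-s)ds\le2P$. The remaining region contributes $Y^2$, where $Y=\int_{t/2}^tu$. By monotonicity $Y\le2\int_{t/2}^{3t/4}u(r)dr$, and $Y\le\frac t2u(\frac t2)\le2U(t-r)$ for $r\in[t/2,3t/4]$. Hence $Y^2\le4\int_{t/2}^{3t/4}u(r)U(t-r)dr\le4P$.

\begin{claim}{Lemma 3}
For every $S$ there is $c_S>0$ such that, for any $x$ and $t\le1$, the inequality $V_x(t)+\phi_x\le Sh(t)$ implies $U_x(t)\ge c_Sh(t)$.
\end{claim}

\begin{pf}
Rescale the given time to $1$, which can only decrease the couplings. At site $x$ we then have $|g(1)|\le S+1$ and $I(1)\le CS^2$. The function
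\[
Q(g_x,g_x)+\kappa_xg_x=\sigma_x+\sum_y\alpha_{xy}g_y
\]
is nonincreasing, so it is at least $-C_S$ on $(0,1]$. Lemma 2(ii) and $g\le h+\phi$ give $|g_x-h|\le C_S$. By Lemma 2(iii) there is $t_0>0$, depending on $S$, such that $U_x\ge a/2$ on $(0,t_0]$.

For $t\in[t_0,1]$ we write $\cL U=0$ using (\ref{march}). Convexity gives $U(t)-U(t-s)\le su(t)$, which we use for $s\le t/3$. Since $-AU\le\kappa U$,
\[
\int_{t/3}^tU(t-s)u(s)\,ds\le U(t)\Big(\frac1t\int_0^{t/3}U+\int_{t/3}^tu+|g(t)|+\kappa\Big)\le C_SU(t).
\]
Restricting the left side to $s\le2t/3$ shows that it is at least $U(2t/3)^2/4$. Thus $U(t)\ge U(2t/3)^2/(4C_S)$. A number of iterations that depends only on $t_0$ bounds $U(1)$ from below.
\end{pf}

From now on $\omega(t)=t^{3a/2}$.

\begin{claim}{Lemma 4}
There is a function $W$ on $(0,1]$ with $0\le W\le C\omega V$ and $\cL W\ge\omega V^2$.
\end{claim}

\begin{pf}
From (\ref{eq}) and the definitions,
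\[
\cL k=I+\chi-(1-\lambda)k^2 .
\]
Where $\chi>0$ we have $\phi=0$, and then $\chi=I-(1-\lambda)g^2-Ak$. Since $k_y\ge-h$, it follows that $\chi\le I+\kappa V$ at every site. Moreover (\ref{march}) and (\ref{V}) give
\[
\cL h=2(1-\lambda)gh-2\int_0^t\big(h(t-s)-h(t)\big)u(s)\,ds\ge2(1-\lambda)\phi h-CVh .
\]
Set $f=KU+h-k$ with $K>0$. Using $k^2\ge V^2-2Vh$ and (\ref{PI}),
\[
\cL f\ge(1-\lambda)(V^2+2\phi h)-12P-CVh ,
\]
with $C$ independent of $K$.

For $0<\eta\le a$, equation (\ref{march}) gives
\begin{equation}
\cL(t^\eta f)=t^\eta\cL f+2\int_0^t\big(t^\eta-(t-s)^\eta\big)f(t-s)u(s)\,ds .
\label{prod}
\end{equation}
Here $f(t-s)\ge KU(t-s)-V(t)$. We also have $\eta r\le1-(1-r)^\eta\le-\eta\ln(1-r)$ for $0<r<1$. By (\ref{V}), the last term of (\ref{prod}) is therefore at least $t^\eta(2\eta KP-C\eta V^2)$. Fix $\eta$ so that $C\eta\le(1-\lambda)/4$, and use $CVh\le\frac{1-\lambda}4V^2+C_1h^2$. This gives
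\[
t^{-\eta}\cL(t^\eta f)\ge(2\eta K-12)P+\frac{1-\lambda}{2}(V^2+\phi h)-C_1h^2 .
\]
Put $S=4C_1/(1-\lambda)$. Where $V+\phi\ge Sh$, half of the middle term cancels the last one. Elsewhere Lemma 3 gives $P\ge c_S^2h^2/6$, and the first term cancels it once $K$ is a large enough constant. In both cases
\[
\cL(t^\eta f)\ge\tfrac{1-\lambda}{4}\,t^\eta V^2 .
\]
The maximum principle now gives $f\ge0$. Apply (\ref{prod}) again, to the nonnegative function $t^\eta f$ with exponent $3a/2-\eta$. It shows that $W=4\omega f/(1-\lambda)$ satisfies $\cL W\ge\omega V^2$. Finally $f\le(4K+2)V$.
\end{pf}

\begin{pf}[Proof of Proposition 1]
With suprema over all sites and $0<t\le1$, define
\[
|w|_0=\sup\frac{|w|}{\omega V},\qquad \|w\|=|w|_0+|Dw|_0,\qquad \|F\|_*=\sup\frac{|F|+|DF|}{\omega V^2}.
\]
Regular functions have finite $\|w\|$. By (\ref{V}), $(\omega V)(s)\le(s/t)^{a/2}(\omega V)(t)$ for $s\le t$. Inserting this in (\ref{bil}) gives
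\begin{equation}
\|Q(v,w)\|_*\le C\|v\|\,\|w\| .
\label{Qb}
\end{equation}

We next show that regular functions satisfy
\begin{equation}
\|w\|\le C\|\cL w\|_* .
\label{Lb}
\end{equation}
The maximum principle and Lemma 4, applied to the real and imaginary parts, give $|w|_0\le C\|\cL w\|_*$. To treat $Dw$ through (\ref{zero}) we must bound $Q(U,w)=U*\dot w-\lambda Uw$. For $0<\theta\le\frac12$,
\[
U*\dot w=\int_0^{\theta t}U(s)\dot w(t-s)\,ds+U(\theta t)w(t-\theta t)+\int_{\theta t}^t\dot U(s)w(t-s)\,ds .
\]
By (\ref{V}), $\int_0^{\theta t}U\le C\theta^{1-a}tV(t)$. By convexity, $\int_{\theta t}^t|\dot U|\le2tu(\theta t)\le C_\theta V(t)$. Therefore
\[
|Q(U,w)|\le\big(C\theta^{1-a}|Dw|_0+C_\theta|w|_0\big)\,\omega V^2 .
\]
The maximum principle applied to $Dw$ gives $|Dw|_0\le C\|\cL w\|_*+C\theta^{1-a}|Dw|_0+C_\theta|w|_0$. Choosing $\theta$ small proves (\ref{Lb}).

Now move the parameters to $\sigma_x+\zeta\sigma'_x$ and $\alpha_{xy}+\zeta\alpha'_{xy}$. The directions are complex, have modulus at most one, and $\alpha'$ is supported on $\cE$. Let $A'$ be the operator built from $\alpha'$. By Lemma 1 the solution is $g+\sum_{n\ge1}\zeta^nw_n$ for small $\zeta$, with regular coefficients that obey
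\[
\cL w_1=\sigma'+A'(g-h),\qquad \cL w_n=A'w_{n-1}-\sum_{j=1}^{n-1}Q(w_j,w_{n-j})\quad(n\ge2).
\]
At the endpoints of $\cE$, Lemma 2 and (\ref{V}) give $|g-h|+|D(g-h)|\le C_{M_0}t^{-a/2}$ and $V\le C_{M_0}h$. Since $\omega V^2\ge t^{-a/2}$,
\[
\|\sigma'+A'(g-h)\|_*\le C_{M_0},\qquad \|A'w\|_*\le C_{M_0}\|w\| .
\]
By (\ref{Qb}) and (\ref{Lb}), the $\|w_n\|$ are dominated by the Taylor coefficients of the solution of $y=C_{M_0}(\zeta+\zeta y+y^2)$ with $y(0)=0$. Hence $\sum_n\|w_n\|\delta^n\le1$ for some $\delta$ of the required kind.

The Taylor series of $g_x(1)$ therefore converges uniformly in the polydisc. Its modulus is at most the value of $|g_x(1)|+V_x(1)$ at the centre, which is at most $Cm_x^p$. The allowed centres form a convex set. If two polydiscs meet, their intersection is convex and contains the midpoint of the centres, near which both series equal the solution of Lemma 1. So the continuations agree.
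\end{pf}

\subsection{The Average over the Disorder}

We return to the periodic lattice and write $F=g_0(1)$, viewed as a function of the fields. For a complex measure $\nu$ on the complex plane, let $\|\nu\|=\int e^{1+|\re s|}\,d|\nu|(s)$. We denote by $\langle\cdot\rangle_\nu$ the integral with one copy of $\nu$ for each $\sigma_x$.

\begin{claim}{Proposition 2}
For every $E$ there are $\delta,\epsilon,C>0$, independent of $L$, with the following property. Let $\mu$ be a probability measure and $\nu$ a complex measure of total mass one, both supported in $|\im s|\le\delta/2$. If $\|\mu\|\le E$ and $\|\nu-\mu\|\le\epsilon$, then $|\langle F\rangle_\nu|\le C$, and $\langle F\rangle_\nu$ converges as $L\to\infty$.
\end{claim}

The proof combines Barvinok's interpolation method \cite{Barvinok} with the separation of small and large fields familiar from constructive field theory. We expand $F$ in terms that are exponentially small for probability measures and at most exponentially large for complex ones, and then interpolate between the two bounds.

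\begin{pf}
Put $E'=9(E+1)$. The constant $M_0$ is fixed in Step 2 in terms of $E',d,\lambda$, and $\delta$ is then given by Proposition 1.

\emph{Step 1: the expansion.} Associate to each site the ball $B_y=\{x:2^{|x-y|}M_0<M_y\}$, which is empty if $M_y\le M_0$. Call a bond \emph{hard} if one of its endpoints lies in some $B_y$, and \emph{soft} otherwise. Proposition 1 applies with $\cE$ equal to the set of soft bonds.

Consider the map
\[
\psi(z)=-\theta\ln\big(1-(1-e^{-1/\theta})z\big),\qquad \psi(0)=0,\quad\psi(1)=1 .
\]
For $|z|\le1$ we have $-\theta\ln2\le\re\psi\le1$ and $|\im\psi|\le\pi\theta/2$. So there is $\rho>1$ such that $\psi$ is holomorphic on $|z|\le\rho$ and stays within $2\theta$ of $[0,1]$. Choose $\theta$ with $2\theta\alpha<\delta$, and give every soft bond the coupling $\alpha\psi(z)$. The value of $g_0(1)$ becomes a series $\sum_nF_nz^n$, with
\[
F=\sum_nF_n,\qquad |F_n|\le C\rho^{-n}m_0^p\le C\rho^{-n}\sum_y2^{-p|y|}M_y^p .
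\]
Hence every probability measure $\nu'$ on the strip with $\|\nu'\|\le E'$ satisfies
\begin{equation}
|\langle F_n\rangle_{\nu'}|\le C\rho^{-n}.
\label{small}
\end{equation}

\emph{Step 2: a rough bound.} We show that there is $K_1\ge1$ such that every complex measure $\nu'$ on the strip, of mass one and with $\|\nu'\|\le E'$, satisfies
\begin{equation}
|\langle F_n\rangle_{\nu'}|\le CK_1^n .
\label{large}
\end{equation}
Give each soft bond $b$ its own variable $z_b$. Then $F_n$ is the sum of the coefficients of the monomials $\prod z_b^{n_b}$ of degree $n$. For each monomial, let $X$ be the component of the origin in the graph formed by the hard bonds and the bonds with $n_b>0$. The coefficient is computed with all other $z_b$ set to zero, so $X$ is decoupled from the rest. It vanishes unless all bonds with $n_b>0$ lie in $X$, and it then depends only on the fields in $X$. Proposition 1 on the graph $X$ and Cauchy's inequality bound it by $C\prod_{y\in X}M_y^p$.

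Let $\bar X$ consist of $X$ and its neighbours. A ball $B_y$ that meets $\bar X$ is joined to $X$ by hard bonds, so that $y\in X$. Conversely, if no ball centred outside $X$ meets $\bar X$, then the fields in $X$ determine which of the bonds touching $X$ are hard. Therefore
\begin{equation}
F_n=\sum_{X\ni0}f_{n,X}\prod_{y\notin X}\mathbf 1\big(M_y\le M_02^{\mathrm{dist}(y,\bar X)}\big),\qquad
|f_{n,X}|\le C\,2^{n+d|X|}\prod_{y\in X}M_y^p .
\label{cluster}
\end{equation}
The sum is over connected sets, $f_{n,X}$ depends only on the fields in $X$, and $2^{n+d|X|}$ bounds the number of monomials.

Each site of $X$ other than the origin is an endpoint of a hard bond or of a bond with $n_b>0$. So $f_{n,X}\ne0$ requires $|X|\le1+2n+(2d+1)\sum_{y\in X}|B_y|$. For any $K\ge1$ we may thus multiply the bound in (\ref{cluster}) by
\[
K^{1+2n-|X|}\prod_{y\in X}K^{(2d+1)|B_y|}.
\]
We have $|B_y|\le(1+2\log_2M_y)^d$, and $B_y$ is empty for $M_y\le M_0$. Given $K$, we can therefore choose $M_0$ so that $K^{(2d+1)|B_y|}\le e^{M_y/2}$ always holds. Each site of $X$ then contributes at most $\int M^pe^{M/2}d|\nu'|\le CE'$ to the integral.

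Because $\nu'$ has mass one, a site outside $X$ at distance $j$ from $\bar X$ contributes at most $1+E'\exp(-2^j)$ in modulus. The product of these factors is at most $\exp(CE'|X|)$. There are at most $(2d)^{2l}$ connected sets of $l$ sites that contain the origin. Altogether, the sets of size $l$ contribute at most
\[
CK(2K^2)^n\,(C_2/K)^l ,
\]
where $C_2$ depends only on $E',d,\lambda$. We fix $K=\max(1,2C_2)$, and then $M_0$. Summing over $l$ proves (\ref{large}).

For fixed $n$ and $X$, the function $f_{n,X}$ is independent of $L$ once $L$ is large, and the product over the outside sites converges. By dominated convergence, $\langle F_n\rangle_{\nu'}$ has a limit as $L\to\infty$.

\emph{Step 3: interpolation.} Decompose the real and imaginary parts of $\nu-\mu$ to write $\nu-\mu=\sum_{j=1}^4i^j\pi_j$, with $\pi_j\ge0$ and $\|\pi_j\|\le\epsilon$. Define
\[
\mu_j=\frac{\pi_j}{\epsilon}+\Big(1-\frac{\pi_j(\mathbb C)}{\epsilon}\Big)\mu,\qquad
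\nu_\zeta=\mu+\sum_{j=1}^4\zeta_j(\mu_j-\mu).
\]
The $\mu_j$ are probability measures. Since $\nu-\mu$ has mass zero, $\nu_\zeta=\nu$ at $\zeta_j=i^j\epsilon$. On the unit polydisc $\|\nu_\zeta\|\le E'$, and on $[0,\frac14]^4$ the measure $\nu_\zeta$ is a probability. The polynomial $\zeta\mapsto\langle F_n\rangle_{\nu_\zeta}$ thus obeys (\ref{large}) on the first set and (\ref{small}) on the second.

We use the two-constants theorem \cite{Ransford}. A holomorphic function bounded by $b_1$ in the unit disc and by $b_0\le b_1$ on $[0,\frac14]$ is bounded at $\zeta$ by $b_0^{\vartheta}b_1^{1-\vartheta}$. Here $\vartheta$ is the harmonic measure of the segment seen from $\zeta$, which tends to one as $\zeta\to0$. Applying this to the four variables in turn, with $\epsilon$ small enough, gives $|\langle F_n\rangle_\nu|\le C\rho^{-n/2}$ for all $n$ and $L$. Summing over $n$ proves both assertions.
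\end{pf}

\begin{pf}[Proof of Theorem 2]
By scaling we take $t=1$.

\emph{Analyticity at positive variance.} Let $\mu$ be a real Gaussian with parameters $(\sigma_0,\Delta_0)$. The Gaussian density on the real line with complex parameters $(\sigma,\Delta)$ has mass one, and it tends to $\mu$ in norm as $(\sigma,\Delta)\to(\sigma_0,\Delta_0)$. By Proposition 2, the holomorphic functions $G^L$ are uniformly bounded and convergent in a complex neighbourhood of $(\sigma_0,\Delta_0)$. Their limit is holomorphic by Vitali's theorem.

\emph{The contour.} Fix a real $\sigma$. Take $\delta,\epsilon$ from Proposition 2 with $E=e^{2+|\sigma|}$, and put $r=\delta/4$. For finite $L$, Proposition 1 shows that $F$ and its derivatives are polynomially bounded for $|\im\sigma_x|\le\delta/2$. Hence $G^L$ is holomorphic for $\re\Delta>0$, and integration by parts gives
\begin{equation}
\partial_\Delta^nG^L=2^{-n}\Big\langle\Big(\sum_x\partial_{\sigma_x}^2\Big)^nF\Big\rangle_\nu ,
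\label{heat}
\end{equation}
where $\nu$ is the Gaussian of complex variance $\Delta$. As $\Delta\to0^+$ along the real axis, (\ref{heat}) tends to $n!\,G^L_n$.

Let $\re(1/\Delta)>1/R$, so that $|\Delta|<R$. By conjugation we may assume $\Delta=|\Delta|e^{2i\theta}$ with $0\le\theta<\pi/4$. We move each variable $s=\sigma_x-\sigma$ to the contour that is symmetric under $s\to-s$ and has right half
\[
s=ve^{i\theta}\quad(0\le v\le r),\qquad\text{followed by}\qquad s=\sqrt{r^2e^{2i\theta}+v}\quad(v\ge0).
\]
On this contour $|\im s|\le r$. The deformation is allowed because $\re(s^2/\Delta)\ge\re(1/\Delta)\,\re s^2$ between the contour and the real axis. We keep the name $\nu$ for the deformed measure.

On the central segment, $\nu$ is a positive Gaussian of variance $|\Delta|$ in the variable $v$. Let $\mu$ be this part, normalized, so that $\|\mu\|\le E$. On the two tails $|ds|\le dv/2r$ and $|s|\le r+\sqrt v$, so their norm is at most
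\[
C|\Delta|^{-1/2}e^{-r^2/2|\Delta|}\int_0^\infty e^{\sqrt v-v/2R}\,dv .
\]
For small $R$ we therefore have $\|\nu-\mu\|\le\epsilon/2$ in the whole disc. By Proposition 2, $G^L$ is uniformly bounded there and converges to a holomorphic limit.

\emph{The derivatives.} Fix $n\ge1$. By Cauchy's formula, the operator $T_\zeta=\sum_{j=0}^n\zeta^j\partial^{2j}/j!$ acts as
\[
T_\zeta f(s)=f(s)+\int f(s+s')\,d\tau(s').
\]
The measure $\tau$ lives on $|s'|=r$, has mass zero, and has total variation at most
\[
\sum_{j=1}^n\frac{(2j)!}{j!}\frac{|\zeta|^j}{r^{2j}}\le\sum_{j\ge1}\Big(\frac{2n|\zeta|}{r^2}\Big)^j .
\]
Take $|\zeta|=c/n$ with $c$ a small constant. Then $\|\nu*\tau\|\le\epsilon/2$, where $*$ now denotes convolution of measures. Proposition 2 applies to $\nu+\nu*\tau$ and gives
\[
\Big|\Big\langle\prod_xT_\zeta^{(x)}F\Big\rangle_\nu\Big|\le C ,
\]
with $T_\zeta^{(x)}$ acting on $\sigma_x$. By (\ref{heat}), the coefficient of $\zeta^n$ in this average is $2^n\partial_\Delta^nG^L/n!$. Cauchy's inequality in $\zeta$ yields
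\begin{equation}
|\partial_\Delta^nG^L|\le C\,n!\,(n/2c)^n\le C^{n+1}(n!)^2
\label{gevrey}
\end{equation}
throughout the disc, uniformly in $L$.

The disc is convex. Taylor's formula about a real point $\Delta_0\to0^+$ therefore gives (\ref{sokal}) for $G^L$. By (\ref{gevrey}) at order $n+1$, the limit $\partial_\Delta^nG^L\to n!\,G_n^L$ is uniform in $L$. Since the derivatives converge inside the disc as $L\to\infty$, so do the $G_n^L$, and (\ref{sokal}) passes to the limit.
\end{pf}

\subsection{The Landau Theory and Supercooled Liquids}

We can now combine Theorems 1 and 2 with the order-by-order result of \cite{R14,R15,R16}. In finite dimension it is understood that the GCT and SBR diagrams are evaluated with the same lattice cutoff. The conclusion is that \emph{the critical loop expansion of the GCT is Borel summable at every finite time, and its sum is SBR}. For mean-field SG models, the asymptotic relation $g_{scal}\sim g_{sSBR}$ of \cite{R15} becomes an equality when $g_{scal}$ is defined as the Borel sum of the finite-size corrections $g_n^\pm$.

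Only the coefficients enter this argument. It therefore applies equally to supercooled liquids, whether one reaches the series (\ref{loop}) through the principle of time-scale invariance \cite{R15} or through the microscopic diagrams of \cite{LJS}. That principle has a second role here. It produces the positive zero mode $U$, from which the maximum principle and then the uniform tube follow.

\section{Conclusions}

We have shown that the loop expansion around the MCT solution is Borel summable to SBR, for mean-field finite-size corrections and on the infinite lattice in any dimension. The earlier equivalence identified the coefficients, and the present result shows that these coefficients determine the function. In particular the weight of the rare liquid regions, which no finite order detects, is recovered by analytic continuation in the Borel plane. Keeping the time finite is essential, as the static series shows.

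The scope of the result is limited in three ways. The constants depend on the lattice spacing, and we have not constructed a continuum limit. They also depend on time, so the series must be summed before taking $t\to\infty$. Finally, the theorems concern the sum of the leading critical corrections. They do not control the subleading corrections of a microscopic model, and so they are not a proof that the dynamics of a particular SG or liquid converges to SBR.

\begin{thebibliography}{99}

\bibitem{Gotze} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids: A Mode-Coupling Theory} (Oxford University Press, 2009).

\bibitem{R13} T. Rizzo, \emph{Towards a Theory of the Glass Crossover}, arXiv:1307.4303.

\bibitem{R14} T. Rizzo, \emph{Long-wavelength fluctuations lead to a model of the glass crossover}, EPL \textbf{106}, 56003 (2014).

\bibitem{R15} T. Rizzo, \emph{The Glass Crossover from Mean-Field Spin-Glasses to Supercooled Liquids}, arXiv:1507.06351.

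\bibitem{R16} T. Rizzo, \emph{Dynamical Landau Theory of the Glass Crossover}, Phys. Rev. B \textbf{94}, 014202 (2016), arXiv:1603.02925.

\bibitem{FPRR} S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E \textbf{34}, 102 (2011).

\bibitem{LJS} C. C. L. Laudicina, L. M. C. Janssen and G. Szamel, \emph{Theory of the $\beta$-Relaxation Beyond Mode-Coupling Theory: A Microscopic Treatment}, arXiv:2512.13092.

\bibitem{RV} T. Rizzo and Th. Voigtmann, \emph{On The Nature of the Glass Crossover}, arXiv:1504.06263.

\bibitem{LPJVR} C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen, Th. Voigtmann and T. Rizzo, \emph{Non-Monotonic Dynamical Correlations Across The Glass Crossover}, arXiv:2608.21219.

\bibitem{Bray} A. J. Bray, T. McCarthy, M. A. Moore, J. D. Reger and A. P. Young, Phys. Rev. B \textbf{36}, 2212 (1987).

\bibitem{LMS} D. A. Lutz, M. Miyake and R. Sch\"afke, \emph{On the Borel summability of divergent solutions of the heat equation}, Nagoya Math. J. \textbf{154}, 1 (1999).

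\bibitem{Sokal} A. D. Sokal, \emph{An improvement of Watson's theorem on Borel summability}, J. Math. Phys. \textbf{21}, 261 (1980).

\bibitem{Barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions} (Springer, 2016), Section 2.2.

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Section 4.3.

\end{thebibliography}

\end{document}
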